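\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{pr}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hf}{\tfrac12}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\left({{#3}\atop{#4}}\;\Big\vert\;#5\right)}

\title[Infinite families of Racah rational functions]{The Meta Racah Algebra and Infinite Families of Rational Functions: Biorthogonality and Completeness}
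\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rational functions of Racah type attached to the $(N+1)$-dimensional representations of the meta Racah algebra are extended to infinite families with complex $N$. Both biorthogonality relations are obtained, the dual one with its domain of convergence. Necessary and sufficient conditions are found for the weighted functions to form a Schauder, an unconditional or an orthogonal basis of the Hardy space $H^p$ of a half-plane, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Biorthogonal rational functions are related to generalized eigenvalue problems (GEVPs) in the way that orthogonal polynomials are related to ordinary ones (EVPs) \cite{Zh}. Hypergeometric examples go back to Rahman \cite{Ra81,Ra86} and Wilson \cite{Wi}, and many more were found through continued fractions \cite{IM,GM}. A finite biorthogonal family is automatically a basis, so its dual biorthogonality relation costs nothing. For an infinite family, biorthogonality does not imply completeness, and completeness does not imply that expansions converge.

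Meta algebras \cite{TVZ} and Leonard trios \cite{Trio} provide an algebraic setting for these functions. The Racah case was treated by Cramp\'e, Labriet, Morey, Tsujimoto, Vinet and Zhedanov \cite{MR}. Their main result identifies the overlaps between EVP and GEVP bases in dimension $N+1$ with terminating ${}_4F_3$ series, which are bispectral and satisfy two mutually dual biorthogonality relations. They leave the infinite-dimensional representations as an open problem. Labriet and Vinet \cite{LV} have since studied such representations for the meta Hahn algebra. Working on sequence spaces without a Hilbert structure, they obtained infinite bispectral and biorthogonal families of ${}_3F_2$ type.

Here we remove the integrality of $N$ from the result of \cite{MR} and solve the expansion problem that then arises. The four parameters are complex and avoid only an explicit set of hyperplanes. The first biorthogonality relation becomes a Barnes integral, from which that of \cite{MR} is recovered by residues. The dual relation becomes an expansion of the Cauchy kernel, whose domain of convergence is generically independent of the parameters (Theorem \ref{th:dual}). Our main result, Theorem \ref{th:main}, determines for every right half-plane and every $1<p<\infty$ exactly when the weighted functions form a basis of $H^p$, and when this basis is unconditional or orthogonal. In particular, for a family with four real parameters, the Racah rational functions are \emph{orthogonal} for a positive weight and are complete in $H^2$.

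The closest antecedent of the integral relation is the ${}_4\phi_3$ biorthogonality of Al-Salam and Ismail on the unit circle \cite{AI} (see also \cite{IM}). Proposition \ref{pr:biorth} is formally its limit $q\to1$, and the contribution of this paper lies in the two theorems just mentioned, for which we know of no precedent. An elementary special case of our functions is a Malmquist--Takenaka system; for the convergence of such series see \cite{CP,Mn}. Theorem \ref{th:main}(i) is a rational counterpart of the Pollard--Muckenhoupt theorem on Jacobi series \cite{Mu}, and the proof of its sufficiency part borrows from the finite section method for Toeplitz operators \cite{BS}.

We proceed as follows. Section \ref{sec:rep} gives the two-diagonal representation for complex $N$, and Section \ref{sec:eig} solves the EVP and the GEVP in it. In Section \ref{sec:rat} the overlaps are identified, and their biorthogonality and asymptotics are derived. Section \ref{sec:hardy} is devoted to the basis theorem and Section \ref{sec:dual} to the dual relation.

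\section{The Meta Racah Algebra and its Two-diagonal Representation}\label{sec:rep}

We write $\N=\{0,1,2,\dots\}$ and $(x_1,\dots,x_r)_k=(x_1)_k\cdots(x_r)_k$. The meta Racah algebra of \cite{MR} is generated by $X,V,Z$ with
\begin{equation}\label{eq:rel}
[Z,X]=Z^2+X,\quad [X,V]=VZ+ZV+2\zeta X+2\zeta^2Z+\xi,\quad [V,Z]=V+2X+2\zeta Z+\eta,
\end{equation}
where $\zeta,\xi,\eta$ are central. The representations in \cite{MR} depend on $N,\alpha,\beta,\zeta$. We trade these for four complex numbers $a_1,a_2,b_1,b_2$ through the affine bijection
\begin{equation}\label{eq:dict}
N=-a_1-b_1,\qquad \alpha=-a_1-\hf,\qquad \beta=-a_1-a_2-1,\qquad \zeta=1-\tfrac{\delta}{2}.
\end{equation}
Here and below,
\[
c=a_1+a_2+\hf,\qquad d=b_1+b_2+\hf,\qquad \delta=d-c,\qquad \sigma=c+d-1=a_1+a_2+b_1+b_2 .
\]

\begin{definition}
The parameters are admissible if none of the numbers $a_i+b_j$, $a_i+\hf$, $b_j+\hf$, $\sigma$ belongs to $-\N$.
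\end{definition}

Admissibility is assumed throughout. The admissible set is open and connected in $\C^4$, and the finite families lie on its boundary. By \emph{generic} we mean outside a countable union of hyperplanes. A tilde denotes the exchange $a_i\leftrightarrow b_i$ combined with a change of sign of the variables $x$ and $s$.

On $\C[x]$, consider the operators
\begin{gather*}
E_+f(x)=(x+a_1)(x+a_2)f(x+1),\qquad E_-f(x)=(x-b_1)(x-b_2)f(x-1),\\
Z=\hf-x,\qquad X=E_+-Z^2,\qquad V=q(x)-E_+-E_-,
\end{gather*}
where $q(x)=(x+a_1)(x+a_2)+(x-b_1)(x-b_2)-\frac\sigma2(\frac\sigma2-1)$.

\begin{pr}
These operators satisfy \eqref{eq:rel} for suitable scalars $\xi,\eta$. On the basis $|k\rangle=(-1)^k(a_1+x)_k$, $k\in\N$, they act by
\begin{align}
Z|k\rangle&=(k-\alpha)|k\rangle+|k+1\rangle,\qquad X|k\rangle=-(k-\alpha)^2|k\rangle-(k-\beta)|k+1\rangle,\label{eq:ZX}\\
V|k\rangle&=\mu_k|k\rangle-k(k-1+a_1+b_1)(k-1+a_1+b_2)|k-1\rangle,\label{eq:V}
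\end{align}
with $\mu_k=-(k+\frac\sigma2)(k+\frac\sigma2-1)$.
\end{pr}

\begin{proof}
We have $[Z,E_\pm]=\pm E_\pm$, and $q=2Z^2-2\zeta Z-\eta$ for a constant $\eta$. This gives the first and third relations. In the second one the shift operators cancel, leaving
\[
\xi=\prod_{i=1}^2(x-1+a_i)(x-b_i)-\prod_{i=1}^2(x+a_i)(x+1-b_i)-2qZ+2\zeta Z^2-2\zeta^2Z .
\]
The coefficients of $x,\dots,x^4$ on the right vanish. The actions on $|k\rangle$ follow from $(y)_{k+1}=(y+k)(y)_k$ and $(y+1)_k-(y)_k=k(y+1)_{k-1}$.
\end{proof}

Under \eqref{eq:dict}, formulas \eqref{eq:ZX}--\eqref{eq:V} are those of \cite[Section 3]{MR}, without the truncation at $k=N$.

\section{(Generalized) Eigenvectors}\label{sec:eig}

Let $\cC$ be an upward contour, vertical outside a bounded set, that leaves the points of $-a_i-\N$ on its left and those of $b_j+\N$ on its right. Define a bilinear form on $\C[x]$ by
\[
(f,g)=\frac{\Gamma(\sigma)}{\prod_{i,j}\Gamma(a_i+b_j)}\,\frac1{2\pi i}\int_{\cC}f(x)g(x)\prod_{i=1}^2\Gamma(a_i+x)\Gamma(b_i-x)\dd x .
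\]
Barnes' first lemma \cite[Section 2.4]{AAR} states that $(1,1)=1$. Shifting $a_1$ and $b_1$ in it gives
\begin{equation}\label{eq:mom}
\big((a_1+x)_k,(b_1-x)_\ell\big)=\frac{(a_1+b_1)_{k+\ell}(a_1+b_2)_k(a_2+b_1)_\ell}{(\sigma)_{k+\ell}} .
\end{equation}
A translation of the contour shows that $E_+^\top=E_-$. Hence $V^\top=V$, $Z^\top=Z$ and $X^\top=E_--Z^2$. The EVP is solved by the continuous Hahn polynomials, whose classical properties \cite[Section 9.4]{KLS} take the following form.

\begin{pr}\label{pr:evp}
The polynomials
\[
e_m(x)=\hyp32{-m,\ m+\sigma-1,\ a_1+x}{a_1+b_1,\ a_1+b_2}{1}
\]
satisfy $Ve_m=\mu_me_m$ and $(e_m,\wt e_\ell)=h_m\delta_{m,\ell}$, where
\begin{equation}\label{eq:h}
h_m=\frac{m!\,(a_2+b_2,\ m+\sigma-1)_m}{(a_1+b_1)_m(\sigma)_{2m}}\neq0 .
\end{equation}
\end{pr}

\begin{proof}
By \eqref{eq:V}, the eigenvalue equation is a two-term recurrence, which the coefficients of $e_m$ obey. By \eqref{eq:mom} and the Pfaff--Saalsch\"utz sum,
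\[
\big(e_m,(b_1-x)_\ell\big)=\frac{(a_1+b_1,\ a_2+b_1)_\ell}{(\sigma)_\ell}\,\frac{(-\ell,\ a_2+b_2)_m}{(a_1+b_1,\ \sigma+\ell)_m}.
\]
This vanishes for $\ell<m$ and yields \eqref{eq:h} for $\ell=m$. The case $\ell>m$ follows by applying the tilde.
\end{proof}

The GEVP is solved by linear functionals on $\C[x]$, and its spectral parameter $\lambda=s-\hf$ is now continuous.

\begin{pr}\label{pr:gevp}
For $s\notin-c-\N$, the only functional with $\sd_s^*(1)=1$ and $\sd_s^*\circ(X-\lambda Z)=0$ is
\begin{equation}\label{eq:ds}
\sd_s^*\big((a_1+x)_k\big)=\frac{(a_1+\hf,\ a_1+s)_k}{(c+s)_k}.
\end{equation}
For $s\notin d-1+\N$, there is exactly one functional with $\sd_s(1)=1$ and $\sd_s\circ(X^\top-\lambda Z^\top)=0$, and
\[
Z\sd_s:=\sd_s\circ Z^\top=\frac{(b_1-\hf)(b_2-\hf)}{s+1-d}\;\wt\sd^{\,*}_s .
\]
\end{pr}

\begin{proof}
The first claim follows from
\[
(X-\lambda Z)|k\rangle=-(k+a_1+\hf)(k+a_1+s)|k\rangle-(k+c+s)|k+1\rangle .
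\]
Next, $(X^\top-\lambda Z^\top)x^k$ has leading term $(s+1-d-k)x^{k+1}$, so $\sd_s$ exists and is unique. With $\wt Z=\hf+x$ and $\wt X=E_--\wt Z^2$, the identity $E_-\wt Z=-ZE_-$ gives
\[
Z\big(\wt X+(s+\hf)\wt Z\big)=-(X^\top-\lambda Z^\top)\wt Z .
\]
Thus $\sd_s\circ Z^\top$ solves the equation that characterizes $\wt\sd^{\,*}_s$. The constant is found by applying $\sd_s$ to $(X^\top-\lambda Z^\top)1=(s+1-d)(x-\hf)+(b_1-\hf)(b_2-\hf)$.
\end{proof}

\section{Racah Rational Functions}\label{sec:rat}

\subsection{Identification}
By Propositions \ref{pr:evp} and \ref{pr:gevp}, the overlaps $U_m(s)=\sd_s^*(e_m)$ and $\wt U_m(s)=\wt\sd^{\,*}_s(\wt e_m)$ are given, for all $m\in\N$, by
\begin{align}
U_m(s)&=\hyp43{-m,\ m+\sigma-1,\ a_1+\hf,\ a_1+s}{a_1+b_1,\ a_1+b_2,\ c+s}{1},\label{eq:U}\\
\wt U_m(s)&=\hyp43{-m,\ m+\sigma-1,\ b_1+\hf,\ b_1-s}{a_1+b_1,\ a_2+b_1,\ d-s}{1}.
\end{align}
At $s=-a_1-n$ these are the functions $\mathcal U_m(n;\alpha,\beta,\zeta,N)$ and $\wt{\mathcal U}_m(n;\alpha,\beta,\zeta,N)$ of \cite[Section 7]{MR}.

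\begin{remark}
For fixed $m$, the recurrence relation and the difference equation of \cite{MR} are identities between rational functions of $n,N,\alpha,\beta,\zeta$. They therefore persist for complex $n$ and $N$, and the infinite families are bispectral. No such argument applies to the biorthogonality relations, where $N$ is a limit of summation.
\end{remark}

\subsection{Biorthogonality}
Introduce
\[
G_+(s)=\frac{\Gamma(a_1+s)\Gamma(a_2+s)}{\Gamma(\hf+s)},\qquad G_-(s)=\frac{\Gamma(b_1-s)\Gamma(b_2-s)}{\Gamma(\hf-s)},\qquad S=\frac{G_+}{G_-},
\]
\[
w_+(s)=\frac{G_+(s)}{\Gamma(c+s)},\qquad w_-(s)=\frac{G_-(s)}{\Gamma(d-s)},\qquad w=w_+w_- ,
\]
and the constants
\begin{equation}\label{eq:Nm}
\cN_m=\frac{m!\,(m+\sigma-1)_m}{\Gamma(\sigma+2m)}\,\frac{\prod_{i,j}\Gamma(a_i+b_j+m)}{\prod_i\Gamma(a_i+\hf+m)\Gamma(b_i+\hf+m)}=\frac{1+O(1/m)}{2m}.
\end{equation}
By Stirling's formula, $w_+\sim1/s$ in right half-planes and $w_-\sim-1/s$ in left half-planes.

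\begin{pr}\label{pr:biorth}
For all $m,\ell\in\N$,
\begin{equation}\label{eq:biorth}
\frac1{2\pi i}\int_{\cC}U_m(s)\wt U_\ell(s)\,w(s)\dd s=\cN_0\,h_m\,\delta_{m,\ell}.
\end{equation}
\end{pr}

\begin{proof}
Take first $m=\ell=0$. By analytic continuation we may assume that $\re a_i>0$, $\re b_j>0$, $\re d<1$ and $\cC=i\R$. The reflection formula and the identity
\[
\sin\pi(d-s)\cos\pi s=\cos\pi b_1\cos\pi b_2-\sin\pi(b_1-s)\sin\pi(b_2-s)
\]
give, with $A(s)=\Gamma(a_1+s)\Gamma(a_2+s)\Gamma(1-d+s)/\Gamma(c+s)$,
\[
w(s)=\frac{\cos\pi b_1\cos\pi b_2}{\pi^2}A(s)\Gamma(b_1-s)\Gamma(b_2-s)-\frac{A(s)}{\Gamma(1-b_1+s)\Gamma(1-b_2+s)} .
\]
The last term is holomorphic and $O(|s|^{-2})$ for $\re s\geq0$, so its integral vanishes. Barnes' second lemma \cite[Section 2.4]{AAR} reads
\[
\frac1{2\pi i}\int_{i\R} A(s)\Gamma(b_1-s)\Gamma(b_2-s)\dd s=\frac{\Gamma(\hf-b_1)\Gamma(\hf-b_2)\prod_{i,j}\Gamma(a_i+b_j)}{\Gamma(a_1+\hf)\Gamma(a_2+\hf)\Gamma(\sigma)},
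\]
and the value $\cN_0$ follows.

Now replace $a_1$ by $a_1+k$ and $b_1$ by $b_1+\ell$ in this evaluation. Comparing with \eqref{eq:mom} and \eqref{eq:ds}, we obtain the resolution of the identity
\[
\frac1{2\pi i}\int_{\cC}\sd_s^*(f)\,\wt\sd^{\,*}_s(g)\,w(s)\dd s=\cN_0\,(f,g),\qquad f,g\in\C[x].
\]
It remains to take $f=e_m$ and $g=\wt e_\ell$.
\end{proof}

For generic parameters the contour can be closed to the left, where $w=O(|s|^{-2})$ away from its poles. This gives
\begin{equation}\label{eq:disc}
\sum_{i=1}^2\sum_{n=0}^\infty W_i(n)\,U_m(-a_i-n)\wt U_\ell(-a_i-n)=h_m\delta_{m,\ell},
\end{equation}
where $W_i(n)=\cN_0^{-1}\Res_{s=-a_i-n}w$. Explicitly,
\[
W_1(n)=\frac{\Gamma(a_2-a_1)\Gamma(\sigma)\Gamma(b_1+\hf)\Gamma(b_2+\hf)}{\Gamma(\hf-a_1)\Gamma(a_1+d)\Gamma(a_2+b_1)\Gamma(a_2+b_2)}\,
\frac{(a_1+b_1,\ a_1+b_2,\ \hf-a_2)_n}{n!\,(1+a_1-a_2,\ a_1+d)_n},
\]
and $W_2$ is obtained by $a_1\leftrightarrow a_2$. Let $N$ tend to an integer that is at least $m$ and $\ell$. The terms of \eqref{eq:disc} remain $O(n^{-2})$ uniformly. The factor $1/\Gamma(-N)$ removes $W_2$, and the factor $(-N)_n$ truncates $W_1$, which becomes the weight $\mathcal W$ of \cite{MR}. So \eqref{eq:disc} reduces to the first biorthogonality relation of \cite[Section 7.2]{MR}.

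\subsection{Weighted functions and their asymptotics}
Set
\begin{equation}\label{eq:Phi}
\Phi_m(s)=\frac{(a_1+b_1,\ a_1+b_2)_m}{(a_1+\hf,\ a_2+\hf)_m}\,w_+(s)U_m(s)=\frac{G_+(s)R_m(s)}{\Gamma(c+m+s)} .
\end{equation}
Then \eqref{eq:biorth} becomes
\begin{equation}\label{eq:biPhi}
\frac1{2\pi i}\int_{\cC}\Phi_m\wt\Phi_\ell\dd s=\cN_m\delta_{m,\ell},
\end{equation}
where $\cC$ only needs to separate the poles of $G_+$ from those of $G_-$. The factor $R_m$ in \eqref{eq:Phi} is a polynomial of degree at most $m$. Only the last term of \eqref{eq:U} contributes to its value at $1-c-m$, so
\begin{equation}\label{eq:lead}
R_m(1-c-m)=(m+\sigma-1)_m .
\end{equation}
The $\Phi_m$ are linearly independent by \eqref{eq:biPhi}. Hence
\begin{equation}\label{eq:span}
\cE_n:=\operatorname{span}(\Phi_0,\dots,\Phi_{n-1})=\frac{G_+(s)}{\Gamma(c+n-1+s)}\,\C[s]_{<n},
\end{equation}
where $\C[s]_{<n}$ denotes the polynomials of degree less than $n$. We put $\cE=\bigcup_n\cE_n$. An element $G_+R/\Gamma(c+m+s)$ of $\cE_{m+1}$ lies in $\cE_m$ exactly when $R(1-c-m)=0$. By \eqref{eq:lead}, its coefficient on $\Phi_m$ is therefore
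\begin{equation}\label{eq:coef}
R(1-c-m)/(m+\sigma-1)_m .
\end{equation}

The next lemma is a locally uniform version of Wilson's asymptotic formula \cite{Wi2}.

\begin{lemma}\label{lem:asy}
Let $r=\prod_i\Gamma(a_i+\hf)/\Gamma(b_i-\hf)$, so that $r=0$ exactly when some $b_j$ equals $\hf$. As $m\to\infty$,
\begin{equation}\label{eq:asy}
\Phi_m(s)=S(s)\,m^{\delta-1-2s}\big(1+O(1/m)\big)+\frac{r}{s-\hf}\,m^{\delta-2}\big(1+O(1/m)\big).
\end{equation}
The error terms are locally uniform in the parameters and in $s\notin\hf+\Z$. At the poles of $G_+$, both sides are to be divided by $G_+$.
\end{lemma}

\begin{proof}
The generating function of the Wilson polynomials \cite[Section 9.1]{KLS} reads here
\[
\sum_{m\ge0}\frac{(a_1+b_2,\ c+s)_m}{m!\,(a_2+b_2)_m}U_m(s)z^m=\hyp21{a_1+s,\ b_1-\hf}{a_1+b_1}{z}\hyp21{b_2-s,\ a_2+\hf}{a_2+b_2}{z}.
\]
By Gauss' connection formula, the right side is $\Gamma(a_1+b_1)\Gamma(a_2+b_2)$ times
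\[
f_0(z)+\frac{\Gamma(\hf-s)^2\,(1-z)^{s-1/2}f_1(z)}{\prod_i\Gamma(b_i-s)\Gamma(a_i+\hf)}+\frac{\Gamma(s-\hf)^2\,(1-z)^{1/2-s}f_2(z)}{\prod_i\Gamma(a_i+s)\Gamma(b_i-\hf)} .
\]
The $f_j$ are holomorphic off $(-\infty,0]$ and grow polynomially, and $f_1(1)=f_2(1)=1$. For large $m$, deform Cauchy's integral for the coefficient of $z^m$ into a loop around $[1,\infty)$. Then $f_0$ contributes nothing. By Watson's lemma for loop integrals, $(1-z)^\nu f_j(z)$ with $\nu\notin\Z$ contributes $m^{-\nu-1}(1+O(1/m))/\Gamma(-\nu)$, locally uniformly. Stirling's formula applied to the prefactors gives \eqref{eq:asy}.
\end{proof}

\section{Bases of Hardy Spaces}\label{sec:hardy}

Fix $\tau\in\R$ and $1<p<\infty$, and let $1/p+1/p'=1$. We write $L^p$ for the Lebesgue space of the line $s=\tau+iy$, $H^p_\pm$ for the Hardy spaces of the half-planes $\pm(\re s-\tau)>0$, and $P_\pm$ for the projections associated with $L^p=H^p_+\oplus H^p_-$. We use the following standard facts \cite{Ga}. The pairing
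\[
\langle f,g\rangle=\frac1{2\pi i}\int_{\tau-i\infty}^{\tau+i\infty}fg\dd s
\]
identifies $H^{p'}_-$ with the dual of $H^p_+$, and it vanishes on $H^p_-\times H^{p'}_-$. Functions in $H^p_+$ satisfy
\begin{equation}\label{eq:eval}
|f(s)|\le C(\re s-\tau)^{-1/p}\|f\|_p .
\end{equation}
By the Blaschke condition, a Hardy or bounded holomorphic function on a left half-plane that vanishes at $-c-k$ for all large $k$ is zero.

Let $\tau_-$ be the largest real part of a zero or pole of $G_+$, and $\tau_+$ the smallest real part of a zero or pole of $G_-$. If no parameter equals $\hf$, then
\[
\tau_-=-\min(\hf,\re a_1,\re a_2),\qquad \tau_+=\min(\hf,\re b_1,\re b_2).
\]
If $a_2=\hf$, then $\tau_-=-\re a_1$, and similarly for the other parameters. Finally, put
\[
\kappa=\re\delta-2\tau=2(1-\re\zeta-\tau).
\]

\begin{theorem}\label{th:main}
Let the parameters be admissible.
\begin{itemize}
\item[(i)] The sequence $(\Phi_m)_{m\in\N}$ is a Schauder basis of $H^p_+$ if and only if
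\begin{equation}\label{eq:cond}
\tau_-<\tau<\tau_+\qquad\text{and}\qquad -\frac1{p'}<\kappa<\frac1p .
\end{equation}
In that case, for every $f\in H^p_+$, the expansion
\begin{equation}\label{eq:exp}
f=\sum_{m=0}^\infty\frac{\langle f,\wt\Phi_m\rangle}{\cN_m}\,\Phi_m
\end{equation}
holds in norm and almost everywhere on the line $\re s=\tau$.
\item[(ii)] It is an unconditional basis if and only if $\tau_-<\tau<\tau_+$, $p=2$ and $\kappa=0$. In that case $(\sqrt{m+1}\,\Phi_m)$ is a Riesz basis.
\item[(iii)] Suppose that $\hf$ does not occur both among the $a_i$ and among the $b_j$. Then $(\Phi_m)$ is an orthogonal basis of $H^2_+$ if and only if $\tau=0$, $\re a_1,\re a_2>0$ and $\{b_1,b_2\}=\{\bar a_1,\bar a_2\}$.
\end{itemize}
\end{theorem}

The case set aside in (iii) is elementary. For $a_2=b_2=\hf$ one has $\Phi_m=(b_1-s)_m/(a_1+s)_{m+1}$, which is a Malmquist--Takenaka system when $b_1=\bar a_1+2\tau$ and $\tau>-\re a_1$.

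The proof occupies the rest of this section. The constants in $C$, $O$ and $\asymp$ do not depend on $m,n,y$ or on the function being expanded. Every statement about $\Phi_m$ has a mirror image for $\wt\Phi_m$, in which the half-planes are exchanged and $\kappa$ changes sign.

\subsection{A factorization}\label{ss:fact}
Assume $\tau_-<\tau<\tau_+$. Then $\Phi_m\in H^p_+$ and $\wt\Phi_m\in H^{p'}_-$, and $\langle\Phi_m,\wt\Phi_\ell\rangle=\cN_m\delta_{m,\ell}$ by \eqref{eq:biPhi}. The sum $\Pi_nf$ of the first $n$ terms of \eqref{eq:exp} therefore defines a projection of $H^p_+$ onto $\cE_n$.

Fix an integer $K\ge1$ with $\re(1-c-K)\le\tau-1$ and $\re(d+K-1)\ge\tau+1$, and set
\[
(u_k,v_k)=\begin{cases}(\tau-1,\ \tau+1),&0\le k<K,\\ (1-c-k,\ d+k-1),&k\ge K,\end{cases}
\]
\[
g_+(s)=\frac{(s-\tau+1)^KG_+(s)}{\Gamma(c+K-1+s)},\qquad g_-(s)=\frac{(\tau+1-s)^KG_-(s)}{\Gamma(d+K-1-s)} .
\]
Choose $0<\rho<\hf$ with $\tau+\rho<\tau_+$. The function $g_+$ is holomorphic and zero-free for $\re s\ge\tau$, and so is $g_-$ for $\re s\le\tau+\rho$. In these half-planes $g_\pm=1+O(1/|s|)$. For $n\ge K$, formula \eqref{eq:span} and its mirror image become
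\begin{equation}\label{eq:span2}
\cE_n=\frac{g_+\,\C[s]_{<n}}{\prod_{k<n}(s-u_k)},\qquad \wt\cE_n=\frac{g_-\,\C[s]_{<n}}{\prod_{k<n}(v_k-s)} .
\end{equation}
The space $\cE$ is dense in $H^p_+$. Indeed, multiplication by $g_+$ is invertible on $H^p_+$, and an element of $H^{p'}_-$ that annihilates every $1/(s-u_k)$ vanishes at every $u_k$.

For $n\ge K$ define
\begin{equation}\label{eq:Theta}
B_n(s)=\prod_{k<n}\frac{v_k-s}{s-u_k},\qquad T_n(s)=\frac{B_n(s)}{s-u_n},\qquad
\Theta_n=\frac{g_+}{g_-}B_n=S(s)\frac{\Gamma(d+n-1-s)}{\Gamma(c+n-1+s)} .
\end{equation}
By \eqref{eq:span2}, $\cE_n=\Theta_n\wt\cE_n$. From $|\Gamma(\bar z)|=|\Gamma(z)|$ and Stirling's formula, the last quotient in \eqref{eq:Theta} has modulus $\asymp(n+|y|)^{\kappa-2x}$ at $s=\tau+x+iy$, for $0\le x\le\rho$. Dividing by the same quotient with $n=K$, we get
\begin{equation}\label{eq:size}
|B_n(\tau+x+iy)|\asymp\omega_n(y)^{\kappa-2x},\qquad \omega_n(y)=\frac{n+|y|}{1+|y|} .
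\end{equation}
The case $n=K$ of \eqref{eq:Theta} also shows that $|S(\tau+iy)|\asymp(1+|y|)^{-\kappa}$.

\subsection{Convergence of the expansions}
Assume \eqref{eq:cond}, and decrease $\rho$ so that $\kappa-2\rho>-1/p'$. We compare $1-\Pi_n$ with the projection $Q_n=\Theta_nP_+\Theta_n^{-1}$ of $L^p$.

\begin{lemma}\label{lem:Q}
The operators $Q_n$ are uniformly bounded on $L^p$. For $h\in H^p_+$,
\begin{equation}\label{eq:hankel}
\|P_-(\Theta_nh)\|_p\le C\,\Big\|\frac{\omega_n(y)^{\kappa-2\rho}}{1+|y|}\,h(\tau+\rho+iy)\Big\|_p\le Cn^{-2\rho}\|\Theta_nh\|_p .
\end{equation}
Moreover, $P_-(\Theta_nh)$ belongs to the Hardy space of $\re s<\tau+\rho$, and its norm there obeys the same bounds.
\end{lemma}

\begin{proof}
By \eqref{eq:cond}, $|y|^{-\kappa p}$ is a Muckenhoupt $A_p$ weight. The $A_p$ constant is unchanged by scalar factors, and that of the maximum or minimum of two weights is controlled by theirs. Since $\omega_n\asymp\min(n,\max(1,n/|y|))$, the weights $|\Theta_n|^p\asymp\omega_n^{\kappa p}$ have bounded $A_p$ constants. On an $A_p$-weighted $L^p$ space, the Hilbert transform and the Hardy--Littlewood maximal operator $M$ are bounded, with norms controlled by that constant \cite{HMW,Gr}. This proves the first claim.

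Write $\Theta_nh=g_+B_nh+(g_-^{-1}-1)g_+B_nh$. The first term lies in $H^p_+$ and is annihilated by $P_-$. The second is the product of $h$ with a bounded holomorphic function on the strip $\tau\le\re s\le\tau+\rho$. The Cauchy integral that defines its image under $P_-$ can thus be moved to the line $\re s=\tau+\rho$. With \eqref{eq:size}, this gives the extension and the first inequality.

For the second inequality, use $\omega_n^{-2\rho}/(1+|y|)\le n^{-2\rho}$, the Poisson integral bound $|h(\tau+\rho+iy)|\le Mh(y)$, and the weighted bound for $M$.
\end{proof}

\begin{pr}\label{pr:basis}
Under \eqref{eq:cond}, $(\Phi_m)$ is a Schauder basis of $H^p_+$. There are constants $\gamma_m\to1$ such that
\begin{equation}\label{eq:strong}
\Big\|\Phi_m-\gamma_m\frac{g_+}{g_-}T_m\Big\|_p=O(m^{\kappa-1-2\rho}).
\end{equation}
\end{pr}

\begin{proof}
Let $f\in H^p_+$ and $f_n=f-\Pi_nf$. The function $f_n$ annihilates $\wt\cE_n$. By \eqref{eq:span2} and Cauchy's formula, $P_+(g_-f_n)$ vanishes at $v_0,\dots,v_{n-1}$, counted with multiplicity. It therefore equals $g_+B_nh$ for some $h\in H^p_+$. Since $g_-^{-1}H^p_-=H^p_-$, we obtain
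\[
f_n=P_+F,\qquad F=\Theta_nh .
\]
Now $Q_nF=F$, and $Q_n$ annihilates $\cE_n$ because $\Theta_n^{-1}\cE_n=\wt\cE_n\subset H^p_-$. So $Q_nf=Q_nP_+F$, that is,
\begin{equation}\label{eq:key}
F=Q_nf+Q_nP_-F,\qquad f-\Pi_nf=Q_nf+(Q_n-1)P_-F .
\end{equation}
Lemma \ref{lem:Q} gives $\|F\|_p\le C\|f\|_p+Cn^{-2\rho}\|F\|_p$, whence $\|F\|_p\le C\|f\|_p$ for large $n$. The $\Pi_n$ are thus uniformly bounded. As $\cE$ is dense, $(\Phi_m)$ is a basis.

For \eqref{eq:strong}, take $n=m$ and $f=\gamma'_mg_+T_m$, where
\[
\gamma'_m=\frac{(m+\sigma-1)_m}{\prod_{k<m}(v_k-u_m)}=\prod_{k<K}\frac{m+\sigma-1+k}{v_k-u_m}\longrightarrow1 .
\]
By \eqref{eq:coef}, $f-\Pi_mf=\Phi_m$. With $\gamma_m=\gamma'_mg_-(u_m)\to1$, we have
\[
Q_mf=\gamma_m'\Theta_mP_+\Big(\frac{g_-}{s-u_m}\Big)=\gamma_m\frac{\Theta_m}{s-u_m}=\gamma_m\frac{g_+}{g_-}T_m .
\]
Apply $P_-$ to the first identity in \eqref{eq:key}. Since $Q_mP_-F\in\Theta_mH^p_+$, Lemma \ref{lem:Q} yields $\|P_-F\|_p\le\|P_-Q_mf\|_p+Cm^{-2\rho}\|P_-F\|_p$. For large $m$, the first inequality in \eqref{eq:hankel} then gives
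\[
\|P_-F\|_p\le C\,\Big\|\frac{\omega_m(y)^{\kappa-2\rho}}{(1+|y|)(m+|y|)}\Big\|_p\le Cm^{\kappa-1-2\rho}\,\big\|(1+|y|)^{-1-\kappa+2\rho}\big\|_p .
\]
The last norm is finite by the choice of $\rho$. The second identity in \eqref{eq:key} completes the proof.
\end{proof}

\begin{pr}
Under \eqref{eq:cond}, the series \eqref{eq:exp} converges to $f$ almost everywhere.
\end{pr}

\begin{proof}
Let $J\subset J'$ be the segments $|y|\le Y$ and $|y|\le Y+1$ of the line. Since convergence is trivial on the dense subspace $\cE$, it suffices to bound $\sup_n|f-\Pi_nf|$ in $L^p(J)$ by $C\|f\|_p$.

Let $s\in J$. For $t$ on the line outside $J'$, \eqref{eq:size} gives $|\Theta_n(s)/\Theta_n(t)|\le C(1+|t|)^{\max(\kappa,0)}$, and $(1+|t|)^{\max(\kappa,0)-1}$ lies in $L^{p'}$. For $t\in J'$, \eqref{eq:Theta} gives
\[
\frac{\Theta_n(s)}{\Theta_n(t)}=\frac{S(s)}{S(t)}\,n^{2t-2s}\big(1+O(|s-t|)\big).
\]
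Hence, for every $\varphi\in L^p$, we have on $J$
\[
Q_n\varphi=S\,n^{-2s}\,P_+\big(n^{2s}S^{-1}\varphi\,1_{J'}\big)+O(\|\varphi\|_p).
\]
We apply this to the terms of the second identity in \eqref{eq:key}. For $\varphi=f$ we use the Carleson--Hunt theorem, which states that $\psi\mapsto\sup_{\nu\in\R}|P_+(e^{i\nu y}\psi)|$ is bounded on $L^p$ \cite{Gr}. The function $\varphi=P_-F$ and its derivative are bounded on the line by $C\|f\|_p$, by the last claim of Lemma \ref{lem:Q}. The integrals $\mathrm{p.v.}\int_{J'}n^{2t-2s}(s-t)^{-1}\dd t$ are bounded uniformly in $n$ and $s\in J$. It follows that $(Q_n-1)P_-F=O(\|f\|_p)$ on $J$.
\end{proof}

\subsection{Necessity of the conditions}

\begin{pr}\label{pr:nec}
If $(\Phi_m)$ is a Schauder basis of $H^p_+$, then \eqref{eq:cond} holds and $(\wt\Phi_m/\cN_m)$ is the dual basis of $H^{p'}_-$.
\end{pr}

\begin{proof}
(i) \emph{The dual basis.} By \eqref{eq:span}, $G_+$ has no pole in $\re s\ge\tau$, since $\cE\subset H^p_+$. It has no zero in $\re s>\tau$, since $\cE$ is dense.

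Fix $m$, and let $\mathcal P$ be the finite set of poles of $\wt\Phi_m$ in $\re s\le\tau$. On $\cE$, the functional $f\mapsto\int_\cC f\wt\Phi_m\dd s$ is a multiple of a coefficient functional, so it is bounded. Move $\cC$ to a vertical line slightly to the right of $\tau$. The integral over that line is also bounded on $H^p_+$. Therefore
\[
\mathcal R(f)=\sum_{z\in\mathcal P}\Res_{s=z}f\wt\Phi_m
\]
agrees on $\cE$ with a bounded functional $\Lambda$ on $H^p_+$.

Let $\varphi=G_+/\Gamma(c+n+s)$ with $n$ large. This function is bounded for $\re s\ge\tau$. By admissibility it is finite and nonzero on $\mathcal P$. By \eqref{eq:span}, $\varphi/(s+c+k)\in\cE$ for all $k\ge n$. The two functions
\[
t\mapsto\Lambda\Big(\frac{\varphi(s)}{s-t}\Big),\qquad t\mapsto\mathcal R\Big(\frac{\varphi(s)}{s-t}\Big)
\]
are bounded and holomorphic in some left half-plane, and they agree at $t=-c-k$ for large $k$. So they coincide. The first is holomorphic for $\re t<\tau$ and is $O((\tau-\re t)^{-1/p'})$. The second is rational, with a pole at every point of $\mathcal P$. Hence $\mathcal P$ is empty.

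It follows that $\wt\Phi_m\in H^{p'}_-$, and by \eqref{eq:biPhi} the $\wt\Phi_m/\cN_m$ are the coefficient functionals. By reflexivity they form a basis of $H^{p'}_-$. In particular, $G_-$ has no pole in $\re s\le\tau$ and no zero in $\re s<\tau$. Every conclusion below will also hold in its mirror form.

(ii) \emph{Zeros on the line.} If $r=0$, then $G_-$ has no zeros. Otherwise its zeros lie in $\hf+\N$ and include $\hf$. To prove $\tau<\tau_+$, it thus remains to exclude the case $\tau=\hf$, $r\ne0$.

In this case $S$ has a simple pole at $\hf$ with residue $-r$. The function
\[
m^{2-\delta}\Phi_m(s)-S(s)m^{1-2s}-\frac r{s-\hf}
\]
is holomorphic near $\hf$. By Lemma \ref{lem:asy} it is $O(m^{-1/2})$ on a small circle about $\hf$, hence also inside. At $s_n=\hf+1/\log n$ this gives
\[
m^{2-\delta}\Phi_m(s_n)=r(1-e^{-2})\log n+O(1),\qquad n\le m<2n .
\]
For $t=\hf+iy$ with $1\le y\le2$, the mirror image of \eqref{eq:asy} gives $\wt\Phi_m(t)=S(t)^{-1}m^{-\delta+2iy}(1+O(1/m))$. Using \eqref{eq:Nm}, we find
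\[
\mathcal K_n(t):=\sum_{n\le m<2n}\frac{\Phi_m(s_n)\wt\Phi_m(t)}{\cN_m}=\frac{r(1-e^{-2})}{S(t)}\,\frac{2^{2iy}-1}{iy}\,n^{2iy}\log n+O(1).
\]
So $\|\mathcal K_n\|_{p'}\ge C^{-1}\log n$ for large $n$. But $\mathcal K_n$ represents the functional $f\mapsto(\Pi_{2n}f-\Pi_nf)(s_n)$, whose norm is $O((\log n)^{1/p})$ by \eqref{eq:eval}. This is a contradiction. Hence $\tau<\tau_+$, and by symmetry $\tau>\tau_-$.

(iii) \emph{The exponent.} The notation of Subsection \ref{ss:fact} is now available. The function
\[
f_m=\frac{g_+}{s-u_m}\prod_{k<m}\frac{2\tau-\bar u_k-s}{s-u_k}\in\cE_{m+1}
\]
has norm $\asymp m^{-1/p'}$, because the product is unimodular on the line. By \eqref{eq:coef}, its coefficient on $\Phi_m$ is
\[
\prod_{k<m}\frac{2\tau-\bar u_k-u_m}{m+\sigma-1+k}=\prod_{k<m}\big(1+O(1/m)\big),
\]
which has modulus $\asymp1$ for large $m$. The operators $\Pi_{m+1}-\Pi_m$ are uniformly bounded, so $\|\Phi_m\|_p=O(m^{-1/p'})$.

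Since $\tau<\hf$ or $r=0$, Lemma \ref{lem:asy} shows that $m^{1-\kappa}|\Phi_m|\to|S|$ almost everywhere on the line. Fatou's lemma gives $\|S\|_p\le C\liminf m^{1/p-\kappa}$. For $\kappa>1/p$ this would force $S=0$. For $\kappa=1/p$ it would contradict $|S|\asymp(1+|y|)^{-\kappa}$. Hence $\kappa<1/p$, and by symmetry $-\kappa<1/p'$.
\end{proof}

This completes the proof of Theorem \ref{th:main}(i).

\subsection{Unconditional convergence}
A sequence $(f_m)$ in $L^2$ is a Bessel sequence if $\|\sum z_mf_m\|_2^2\le C\sum|z_m|^2$ for all finitely supported $(z_m)$.

\begin{lemma}\label{lem:bessel}
If $\kappa=0$, then $(\sqrt m\,T_m)_{m\ge K}$ is a Bessel sequence.
\end{lemma}

\begin{proof}
Put $z=s-\tau$, $c'=\tau-u_K$ and $D=2\re c'\ge2$. Since $\kappa=0$, we have $v_K-\tau=\bar c'+i\theta$ with $\theta$ real. Consider
\[
\varphi_j=\frac{(\bar c'+i\theta-z)_j}{(c'+z)_{j+1}},\qquad \psi_k=\frac{(\bar c'-z)_k}{(c'+z)_{k+1}} .
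\]
Then $T_{K+j}=B_K\varphi_j$, with $|B_K|=1$ on the line. The functions $\sqrt{2k+D}\,\psi_k$ are orthonormal for $\langle f,\bar g\rangle$, and $\varphi_j$ is a combination of $\psi_0,\dots,\psi_j$. For $k\le j$, taking residues on the left and using the Pfaff--Saalsch\"utz sum, we find
\[
\langle\varphi_j,\bar\psi_k\rangle=\sum_{\ell=0}^{j-k}\frac{(-1)^\ell\,(D+i\theta+k+\ell)_j}{\ell!\,(j-k-\ell)!\,(D+k+\ell)_{k+1}}
=\frac{(i\theta)_{j-k}}{(j-k)!}\,\frac{j!}{k!}\,\frac{(D+i\theta+j)_k}{(D+k)_{j+1}} .
\]
We must show that the triangular matrix $\sqrt{(2j+D)(2k+D)}\,\langle\varphi_j,\bar\psi_k\rangle$ is bounded on $\ell^2$. In terms of the increasing sequence $\chi_k=\log(\Gamma(D+k)/k!)$, its entries are
\[
\frac{\Gamma(D+j)}{\Gamma(1-i\theta)\Gamma(D+i\theta+j)}\cdot\frac{(i\theta)_{j-k}}{(j-k)!}\cdot e^{-|\chi_j-\chi_k|}\cdot\sqrt{(2j+D)(2k+D)}\int_0^1x^{j+k+D-1}\Big(\frac{x}{1-x}\Big)^{i\theta}\dd x .
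\]
The first factor is bounded and depends only on $j$. The second is a triangular Toeplitz matrix whose symbol $(1-z)^{-i\theta}$ is bounded in the unit disc.

Each of the last two factors is a matrix of inner products of unit vectors. For the third, this is because $e^{-|\chi|}$ is a positive definite function. For the fourth, it is because $\sqrt{2j+D}\,x^{j+(D-1)/2}$ has norm one in $L^2(0,1)$. By Schur's theorem, entrywise multiplication by such a matrix does not increase the operator norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $\tau_-<\tau<\tau_+$, $p=2$ and $\kappa=0$. After multiplication by $\sqrt m$, the errors in \eqref{eq:strong} are square summable. By Lemma \ref{lem:bessel}, $(\sqrt{m+1}\,\Phi_m)$ is a Bessel sequence, and so is its mirror image. Since $(m+1)\cN_m\to\hf$, the basis $(\sqrt{m+1}\,\Phi_m)$ and its dual are both Bessel sequences. It is therefore a Riesz basis.

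Conversely, let the basis be unconditional. Then \eqref{eq:cond} and \eqref{eq:strong} hold. All sums below run over $n\le m<2n$, and $p_0=\min(p,2)$. By \eqref{eq:size}, $|T_m|\asymp|T_n|$ on the line and $\|T_n\|_p\asymp n^{-1/p'}$. For arbitrary unimodular $\varepsilon_m$, unconditionality, Khintchine's inequality and \eqref{eq:strong} give
\begin{equation}\label{eq:kh}
\Big\|\sum\varepsilon_m\Phi_m\Big\|_p\le C\Big\|\Big(\sum|\Phi_m|^2\Big)^{1/2}\Big\|_p\le C\big(n^{1/p-1/2}+n^{\kappa-1+1/p_0}\big).
\end{equation}
The errors were estimated here by $\|(\sum|f_m|^2)^{1/2}\|_p\le(\sum\|f_m\|_p^{p_0})^{1/p_0}$.

Evaluate at $s_0=\tau+\epsilon+i$, where $\epsilon>0$ is small. By Lemma \ref{lem:asy}, $|\Phi_m(s_0)|\asymp m^{\kappa-1-2\epsilon}$ for large $m$. With the phases aligned, \eqref{eq:eval} shows that the left side of \eqref{eq:kh} is at least $C^{-1}n^{\kappa-2\epsilon}$. Since $p_0>1$ and $\epsilon$ is arbitrary,
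\begin{equation}\label{eq:kap}
\kappa\le\tfrac1p-\hf .
\end{equation}
Now \eqref{eq:strong}, \eqref{eq:kh} and \eqref{eq:kap} give $\|\sum\varepsilon_m\gamma_mT_m\|_p\le Cn^{1/p-1/2}$. Evaluate this sum at $s=n^2$. Each factor of $B_m(n^2)$ has modulus $1+O(1/n)$, so $|T_m(n^2)|\asymp n^{-2}$. With the phases aligned, \eqref{eq:eval} yields $n^{-1}\le Cn^{-2/p}n^{1/p-1/2}$, that is, $p\ge2$.

The dual basis is also unconditional, so $p'\ge2$ and $-\kappa\le1/p'-\hf$. Hence $p=2$ and $\kappa=0$.
\end{proof}

\subsection{Orthogonality}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
The stated conditions imply \eqref{eq:cond} with $p=2$. As $\Phi_m$ is symmetric in $b_1,b_2$, we may assume $b_i=\bar a_i$. Then $\wt\Phi_m=\overline{\Phi_m}$ on $i\R$, and \eqref{eq:biPhi} is an orthogonality relation.

Conversely, let the basis be orthogonal. By Proposition \ref{pr:nec} and the uniqueness of the dual basis, $\wt\Phi_m(s)$ is proportional to $\overline{\Phi_m(2\tau-\bar s)}$. The only pole of $\Phi_1/\Phi_0$ is $-c$, so $d=\bar c+2\tau$. The case $m=0$ then says that
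\[
\Gamma(b_1-s)\Gamma(b_2-s)\Gamma(\hf+2\tau-s)\quad\text{and}\quad\Gamma(\bar a_1+2\tau-s)\Gamma(\bar a_2+2\tau-s)\Gamma(\hf-s)
\]
are proportional. Comparing poles gives $\{b_1,b_2,\hf+2\tau\}=\{\bar a_1+2\tau,\bar a_2+2\tau,\hf\}$ as multisets. If $\tau\neq0$, this forces some $a_i$ and some $b_j$ to equal $\hf$, which was excluded. So $\tau=0$ and $\{b_1,b_2\}=\{\bar a_1,\bar a_2\}$. Finally, $\tau_-<0$ means that $\re a_i>0$.
\end{proof}

\begin{cor}
Let $\re a_i>0$, $b_i=\bar a_i$ and $\tau=0$. Then
\[
\frac1{2\pi^2}\int_{-\infty}^\infty U_m(iy)\overline{U_\ell(iy)}\,\left|\frac{\Gamma(a_1+iy)\Gamma(a_2+iy)}{\Gamma(a_1+a_2+\hf+iy)}\right|^2\cosh\pi y\dd y=\cN_0h_m\delta_{m,\ell}.
\]
The map $f\mapsto\hat f(s)=\cN_0^{-1/2}w_+(s)\,\sd_s^*(f)$ extends to a unitary operator from the completion of $\C[x]$ for the continuous Hahn inner product onto $H^2_+$. It diagonalizes the GEVP, in the sense that $\widehat{Xf}=(s-\hf)\widehat{Zf}$ for $f\in\C[x]$.
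\end{cor}

\begin{proof}
The integral is \eqref{eq:biorth}. The map sends the orthogonal basis $(e_m)$ to an orthogonal basis of $H^2_+$ with the same norms for $\langle f,\bar g\rangle$. The last claim is Proposition \ref{pr:gevp}.
\end{proof}

\section{Dual Biorthogonality}\label{sec:dual}

The second relation of \cite{MR} is a sum over the degree. Its infinite version holds for all admissible parameters, including those for which no Hardy space satisfies \eqref{eq:cond}.

\begin{theorem}\label{th:dual}
Let $s\notin-c-\N$ and $t\notin d+\N$. Then
\begin{equation}\label{eq:dual}
\sum_{m=0}^\infty\frac{U_m(s)\wt U_m(t)}{h_m}=\frac{\cN_0}{(s-t)\,w_+(s)\,w_-(t)},
\end{equation}
with absolute convergence, provided that
\begin{equation}\label{eq:Omega}
\re s>\re t,\qquad \re s>-\hf,\qquad \re t<\hf .
\end{equation}
If no parameter equals $\hf$ and $s,t\notin\{\hf,-a_1,-a_2,b_1,b_2\}+\Z$, the series diverges whenever \eqref{eq:Omega} fails.
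\end{theorem}

\begin{proof}
The identity is equivalent to
\begin{equation}\label{eq:dual2}
\sum_{m=0}^\infty\frac1{\cN_m}\,\frac{\Phi_m(s)}{G_+(s)}\,\frac{\wt\Phi_m(t)}{G_-(t)}=\frac1{(s-t)G_+(s)G_-(t)},
\end{equation}
whose terms are entire in $s,t$ and holomorphic in the parameters. Put
\[
\varrho=\max(\re t,-\hf)-\min(\re s,\hf),
\]
so that \eqref{eq:Omega} means $\varrho<0$. By Lemma \ref{lem:asy} and \eqref{eq:Nm}, the $m$-th term is $O(m^{-1+2\varrho+\epsilon})$ locally uniformly, for every $\epsilon>0$. Near half-integer values of $s$ or $t$ this bound follows from the maximum principle. Both sides of \eqref{eq:dual2} are thus holomorphic on the product of the convex domain \eqref{eq:Omega} with the admissible set, and this product is connected.

Now take $\re a_i,\re b_j>0$, $|\re\delta|<\hf$ and $\re s>0>\re t$. Apply Theorem \ref{th:main}(i) with $p=2$ and $\tau=0$ to $f(s)=1/(s-t)$. Cauchy's formula gives $\langle f,\wt\Phi_m\rangle=\wt\Phi_m(t)$, so \eqref{eq:exp} and \eqref{eq:eval} yield \eqref{eq:dual2} on this open set. The identity follows by analytic continuation.

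For the last claim, let $\varrho\ge0$. By Lemma \ref{lem:asy}, the $m$-th term is $\sum_zC_zm^{2z-1}+o(m^{2\varrho-1})$, where all $C_z$ are nonzero and $z$ runs over those of the numbers $t-s$, $t-\hf$, $-\hf-s$ that have real part $\varrho$. These $z$ are distinct, because $s\ne\hf$, $t\ne-\hf$, and the last two numbers can both have real part $\varrho$ only if $\varrho=-1$. Fix $\vartheta>1$ close to $1$. The sum of the terms with $n\le m<\vartheta n$ is then $n^{2\varrho}(P(\log n)+o(1))$, where $P$ is a nonzero trigonometric polynomial. This does not tend to zero.
\end{proof}

On the original lattice one recovers the second relation of \cite{MR} in its literal form.

\begin{cor}
For generic parameters and $n,k\in\N$,
\[
\sum_{m=0}^\infty\frac{U_m(-a_1-n)\,\wt U_m(-a_1-k)}{h_m}=\frac{\delta_{n,k}}{W_1(n)}\qquad\text{if } n<\re\alpha+1,
\]
and the series diverges if $n\ge\re\alpha+1$.
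\end{cor}

\begin{proof}
Let $a_1\notin\hf+\Z$ and $t=-a_1-k$. Then $1/G_+(t)=0$, so only the second term survives in the mirror image of \eqref{eq:asy}. The series \eqref{eq:dual2} therefore converges locally uniformly in the parameters and in $\re s>-\hf$. Theorem \ref{th:dual} gives its sum when $\re a_1>\hf$, and analytic continuation gives it in general. Note that $s=t$ is a removable singularity of the right side.

Let $s\to-a_1-n$, which is allowed when $n<\re\alpha+1$. The right side of \eqref{eq:dual} tends to $\delta_{n,k}\,\cN_0/\Res_{s=-a_1-n}w$, as claimed. For any $n$, the $m$-th term at $s=-a_1-n$ is a nonzero constant times $m^{-2-2s}(1+O(1/m))$. The series therefore diverges when $\re s\le-\hf$.
\end{proof}

\section{Conclusion}

The interpretation of the Racah rational functions as overlaps, their bispectrality and their two biorthogonality relations have been extended from integer $N$ to all admissible complex parameters. The basis property, which is automatic in finite dimension, was characterized in the Hardy spaces $H^p$, $1<p<\infty$. It is governed by the zeros and poles of $G_\pm$ and by the structure constant $\zeta$ of the algebra. For conjugate parameters with positive real parts, biorthogonality becomes orthogonality and the GEVP is diagonalized by a unitary map onto $H^2$.

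Two-diagonal representations indexed by $\Z$, whose overlaps are nonterminating series, have not been treated. Neither have representations in which $V$ has continuous spectrum. It would also be of interest to apply the factorization of Section \ref{sec:hardy} to the families of Hahn type in \cite{LV}.

\end{document}
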